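\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bp}{\boldsymbol{P}}
\newcommand{\Ku}{\mathsf{K}_u}
\newcommand{\Kfu}{\mathsf{K4}_u}
\newcommand{\KH}{\mathsf{K}_{\mathcal H_2}}
\newcommand{\nom}{\mathsf{n}}

\title{A short proof of the undecidability of unification and admissibility
for modal logics with the universal modality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wolter and Zakharyaschev that
unification, and hence admissibility, is undecidable for every logic between
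$\mathsf K$ and $\mathsf{K4}$ with the universal modality. We simulate a
Minsky machine, representing zero by $\top$ and the successor function by a
relativised diamond. Every step of a computation is then literally a
substitution instance of the formula for an instruction, and the unifier is
obtained without examining the instructions or the modal formulas that encode
numbers. One variable suffices. With one extra conjunct, the argument also
proves their theorem on modal logics with nominals, and so yields their
results on description logics.
\end{abstract}

\section{Introduction}

A formula $\varphi$ is \emph{unifiable} in a logic $L$ if $\s(\varphi)\in L$
for some substitution $\s$, and the \emph{unification problem} for $L$ is to
recognise such formulas. The \emph{admissibility problem} is to recognise the
rules $\varphi_1,\dots,\varphi_n/\varphi$ such that every substitution taking
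all the $\varphi_i$ into $L$ also takes $\varphi$ into $L$. For consistent
$L$, the first problem reduces to the second, since $\varphi/\bot$ is
admissible exactly when $\varphi$ is not unifiable.

Both problems are decidable for $\mathsf{K4}$, $\mathsf{S4}$ and many other
transitive logics \cite{Rybakov,Ghilardi}; see \cite{BG} for a survey. Wolter
and Zakharyaschev \cite{WZ} proved that both are undecidable for every logic
between $\Ku$ and $\Kfu$, the extensions of $\mathsf K$ and $\mathsf{K4}$ with
the universal modality. Recently Pawlowski \cite{Pawlowski} proved
undecidability for $\mathsf K$ itself, using the word problem for monoids. His
countermodel is built from a Cayley graph and is not transitive, so it does
not deal with $\Kfu$. For the whole interval, the only earlier proof we know
is that of \cite{WZ}.

\emph{The main contribution of this paper is a simpler proof that unification
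is undecidable for all logics between $\Ku$ and $\Kfu$.}

The proof in \cite{WZ} uses Chagrov's encoding of Minsky machines, in which
numbers are represented in two ways. A particular number is given by a
variable free formula defining a single point of a frame. An unknown number and
its successor are given by other formulas, which contain a variable. Most of
the work goes into showing that the two representations match in all frames
after a suitable substitution, and then going through the types of
instruction.

We do not ask that numerals define points. Instead, \emph{every} formula
denotes a number (or $\infty$), namely the first position on a chain at which
it is true. Then $\top$ denotes $0$, and the diamond relativised to the chain
adds $1$. So $n$ can be written as $\Diamond_i^n\top$ and $x+1$ as
$\Diamond_ip$, and substituting the former into the latter gives the very
formula that represents $n+1$. There is nothing to match, and no case analysis
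in either direction of the reduction. The frame becomes simpler too: apart
from one reflexive point, it is a set of integer triples ordered
componentwise.

Several ingredients are borrowed. The overall form of the reduction, and the
idea of a unifier that selects a failing step of the computation, come from
\cite{WZ}. Configuration points that see initial segments of chains, and tests
of the form $\Diamond\varphi\wedge\neg\Diamond^2\varphi$, are Chagrov's; see
\cite{CZ}. Marking points by the part of a finite path that they see is a
familiar device. Pawlowski \cite{Pawlowski} uses it with the same formulas
$\delta_j$ as below, and he also separates finding finitely many substitutions
from merging them into one. We merge them by a definition by cases, as in
L\"owenheim's solution of Boolean equations and in unification for
discriminator varieties \cite{Burris}.

\emph{The same proof, with one extra conjunct, gives the second theorem of
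{\rm\cite{WZ}}, in which nominals replace the universal modality.}

Section~\ref{universal} contains the whole proof of the main theorem. It
assumes only Kripke soundness and completeness and the undecidability of
reachability for Minsky machines. Section~\ref{nominals} treats nominals, and
Section~\ref{dl} records the consequences for description logics.

\section{Unification with the universal modality}\label{universal}

Formulas are built from propositional variables and $\top$ using the Boolean
connectives and two boxes $\Box$ and $\forall$, with duals $\Diamond$ and
$\exists$. The logic $\Ku$ is the least normal bimodal logic containing the
$\mathsf{S5}$ axioms for $\forall$ and the axiom $\forall p\to\Box p$. Adding
$\Box p\to\Box\Box p$ gives $\Kfu$. In a model based on a frame $(W,R)$, the
box $\Box$ is interpreted by $R$, and $\forall$ by $W\times W$. We say that
$x$ \emph{sees} $y$ if $xRy$. The following is standard; see \cite{GP}.

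\begin{fact}\label{complete}
A formula belongs to $\Ku$ iff it is valid in all frames. Every formula of
$\Kfu$ is valid in all transitive frames.
\end{fact}

\begin{theorem}[Wolter and Zakharyaschev]\label{main}
If $\Ku\subseteq L\subseteq\Kfu$, then the unification problem for $L$ is
undecidable.
\end{theorem}

A \emph{configuration} of a Minsky machine is a triple
$\langle q,n_1,n_2\rangle$ of natural numbers, giving a state and the contents
of two counters. We number the states from $3$ onwards. A \emph{pattern} is a
triple $\mathfrak u=\langle q,u_1,u_2\rangle$ in which $q$ is a state and each
$u_i$ has the form $n$ or $x_i+n$, where $n<\omega$ and $x_1,x_2$ are
unknowns. In particular, configurations are patterns. We write
$\mathfrak u[m_1,m_2]$ for the value of $\mathfrak u$ at $x_1=m_1$, $x_2=m_2$.

We present a \emph{Minsky machine} $\bp$ as a finite set of rules
$\mathfrak u\Rightarrow\mathfrak v$ between patterns. An instruction that
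increments the first counter is a rule
\[
\langle q,x_1,x_2\rangle\Rightarrow\langle q',x_1+1,x_2\rangle,
\]
and one that decrements it, branching on zero, is a pair of rules
\[
\langle q,x_1+1,x_2\rangle\Rightarrow\langle q',x_1,x_2\rangle,\qquad
\langle q,0,x_2\rangle\Rightarrow\langle q'',0,x_2\rangle.
\]
The instructions for the second counter are symmetric. We shall use only that
the two sides of a rule contain the same unknowns. A \emph{step} of $\bp$
leads from $\mathfrak u[m_1,m_2]$ to $\mathfrak v[m_1,m_2]$, where
$\mathfrak u\Rightarrow\mathfrak v$ is in $\bp$ and $m_1,m_2<\omega$. We write
$\bp:\mathfrak a\to\mathfrak b$ if zero or more steps lead from $\mathfrak a$
to $\mathfrak b$.

\begin{fact}[\cite{Minsky}; see also \cite{CZ}]\label{minsky}
It is undecidable, given a Minsky machine $\bp$ and configurations
$\mathfrak a$ and $\mathfrak b$, whether $\bp:\mathfrak a\to\mathfrak b$.
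\end{fact}

Fix $\bp$, $\mathfrak a$ and $\mathfrak b$, and let
$C=\{\mathfrak c\mid\bp:\mathfrak a\to\mathfrak c\}$. We define a frame
$\mathfrak F$ (see Fig.~\ref{fig}). Take the triples in $C$ together with the
triples
\[
d_n=\langle n,-1,-1\rangle,\qquad a^1_n=\langle 1,n,-1\rangle,\qquad
a^2_n=\langle 2,-1,n\rangle\qquad(n<\omega),
\]
and let a triple $x$ see a triple $y$ iff $y\ne x$ and $y\le x$ componentwise.
Add a point $o$ which sees only itself and is seen by all points except the
$d_n$. The strict componentwise order is transitive, and $d_n$ sees only
$d_0,\dots,d_{n-1}$, so $\mathfrak F$ is transitive.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,inner sep=2pt]
\node (d0) at (0,3.2) {$d_0$};
\node (d1) at (1.6,3.2) {$d_1$};
\node (d2) at (4.2,3.2) {$d_2$};
\node (dq) at (7,3.2) {$d_q$};
\node (o) at (2.9,2.1) {$o$};
\node (a0) at (1.6,2.1) {$a^1_0$};
\node (an) at (1.6,0.6) {$a^1_{n_1}$};
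\node (b0) at (4.2,2.1) {$a^2_0$};
\node (bn) at (4.2,0.6) {$a^2_{n_2}$};
\node (c) at (7,-0.7) {$\langle q,n_1,n_2\rangle$};
\draw[->] (d1)--(d0);
\draw[->] (d2)--(d1);
\draw[->,dashed] (dq)--(d2);
\draw[->] (a0)--(d1);
\draw[->] (b0)--(d2);
\draw[->] (a0)--(o);
\draw[->] (b0)--(o);
\path (o) edge[loop below] (o);
\draw[->,dashed] (an)--(a0);
\draw[->,dashed] (bn)--(b0);
\draw[->] (c)--(an);
\draw[->] (c)--(bn);
\draw[->] (c)--(dq);
\end{tikzpicture}
\caption{Part of the transitive frame $\mathfrak F$. Dashed arrows stand for
chains.}\label{fig}
\end{figure}

The \emph{label} of a triple other than the $d_n$ is its first component; the
$d_n$ and $o$ have no label. Thus the points with label $i\in\{1,2\}$ are the
$a^i_n$, and those with label $q\ge3$ are the members of $C$ with state $q$.
Consider the variable free formulas
\[
\delta_j=\Diamond^j\top\wedge\neg\Diamond^{j+1}\top,\qquad
\lambda_j=\Diamond\delta_j\wedge\neg\Diamond\delta_{j+1}\wedge
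\neg\delta_{j+1}.
\]
In $\mathfrak F$, the formula $\delta_j$ is true exactly at $d_j$: the longest
path from $d_n$ has length $n$, while all other points see $o$ and so start
paths of every length. The points that see $d_j$ but not $d_{j+1}$ are those
with label $j$ and $d_{j+1}$ itself. Hence \emph{$\lambda_j$ is true exactly
at the points with label $j$}.

For $i=1,2$, put
\[
\Diamond_i\varphi=\Diamond(\lambda_i\wedge\varphi).
\]
We encode a pattern $\mathfrak u=\langle q,u_1,u_2\rangle$ by
\[
\varepsilon(\mathfrak u)=\exists\Big(\lambda_q\wedge\bigwedge_{i=1,2}
(\Diamond_i\varphi_i\wedge\neg\Diamond_i\Diamond_i\varphi_i)\Big),
\quad\text{where }
\varphi_i=\begin{cases}
\Diamond_i^n\top&\text{if }u_i=n,\\
\Diamond_i^np_i&\text{if }u_i=x_i+n.
\end{cases}
\]

\begin{lemma}\label{meaning}
For every model based on $\mathfrak F$, there are
$m_1,m_2\in\omega\cup\{\infty\}$ such that, for all patterns $\mathfrak u$,
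the formula $\varepsilon(\mathfrak u)$ is true iff
$\mathfrak u[m_1,m_2]\in C$. {\rm(}Here $\infty+n=\infty$.{\rm)}
\end{lemma}

\begin{proof}
For any formula $\varphi$, let $|\varphi|_i$ be the least $k$ with
$a^i_k\models\varphi$, or $\infty$ if there is none. Put $m_i=|p_i|_i$. The
point $a^i_n$ sees $a^i_k$ iff $k<n$. Therefore
\[
|\top|_i=0,\qquad|\Diamond_i\varphi|_i=|\varphi|_i+1,
\]
and so $\mathfrak u[m_1,m_2]=\langle q,|\varphi_1|_1,|\varphi_2|_2\rangle$,
with $q$ and $\varphi_i$ as in the definition of $\varepsilon(\mathfrak u)$.

The points satisfying $\lambda_q$ are the triples
$\langle q,n_1,n_2\rangle\in C$. Such a point sees $a^i_k$ iff $k\le n_i$. So
it satisfies $\Diamond_i\varphi_i\wedge\neg\Diamond_i\Diamond_i\varphi_i$ iff
$|\varphi_i|_i\le n_i<|\varphi_i|_i+1$, that is, iff $n_i=|\varphi_i|_i$.
Hence $\varepsilon(\mathfrak u)$ is true iff
$\langle q,|\varphi_1|_1,|\varphi_2|_2\rangle\in C$.
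\end{proof}

The reduction maps $\bp$, $\mathfrak a$, $\mathfrak b$ to the formula
\[
\psi=\Big(\varepsilon(\mathfrak a)\wedge
\bigwedge_{(\mathfrak u\Rightarrow\mathfrak v)\in\bp}
\big(\varepsilon(\mathfrak u)\to\varepsilon(\mathfrak v)\big)\Big)
\to\varepsilon(\mathfrak b).
\]

\begin{lemma}\label{reduction}
If $\Ku\subseteq L\subseteq\Kfu$, then $\bp:\mathfrak a\to\mathfrak b$ iff
$\psi$ is unifiable in $L$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Let $\mathfrak b\notin C$. Take any model based on
$\mathfrak F$, and let $m_1,m_2$ be given by Lemma~\ref{meaning}. Then
$\varepsilon(\mathfrak a)$ is true and $\varepsilon(\mathfrak b)$ is false. If
$\mathfrak u\Rightarrow\mathfrak v$ is a rule of $\bp$ and
$\mathfrak u[m_1,m_2]\in C$, then the unknowns occurring in the rule have
finite values, so one more step gives $\mathfrak v[m_1,m_2]\in C$. Thus all
the implications $\varepsilon(\mathfrak u)\to\varepsilon(\mathfrak v)$ in
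$\psi$ are true. It follows that $\psi$ is false in $\mathfrak F$ under every
valuation, and therefore so is each of its substitution instances. As
$\mathfrak F$ is transitive, none of them is in $\Kfu$.

\smallskip

$(\Rightarrow)$ Let
$\mathfrak a=\mathfrak c_0,\mathfrak c_1,\dots,\mathfrak c_\ell=\mathfrak b$
be a computation. We may assume $\ell\ge1$, since otherwise $\psi$ is a
tautology. For $1\le j\le\ell$, choose a rule
$\mathfrak u\Rightarrow\mathfrak v$ and numbers $m_1,m_2$ with
$\mathfrak c_{j-1}=\mathfrak u[m_1,m_2]$ and
$\mathfrak c_j=\mathfrak v[m_1,m_2]$, and put
\[
\s_j(p_i)=\Diamond_i^{m_i}\top\qquad(i=1,2).
\]
Since $\s_j(\Diamond_i^np_i)$ is the formula $\Diamond_i^{m_i+n}\top$, the
substitution $\s_j$ turns
$\varepsilon(\mathfrak u)\to\varepsilon(\mathfrak v)$ into
$\varepsilon(\mathfrak c_{j-1})\to\varepsilon(\mathfrak c_j)$. It does not
change the variable free formulas $\varepsilon(\mathfrak a)$ and
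$\varepsilon(\mathfrak b)$. Consequently,
\begin{equation}\label{taut}
\s_1(\psi)\vee\dots\vee\s_\ell(\psi)
\end{equation}
is a Boolean tautology: if all its disjuncts were false, then
$\varepsilon(\mathfrak c_0)$ and all the implications
$\varepsilon(\mathfrak c_{j-1})\to\varepsilon(\mathfrak c_j)$ would be true,
but $\varepsilon(\mathfrak c_\ell)$ would be false. It remains to merge the
disjuncts.

\begin{claim}\label{merge}
For any substitutions $\s$ and $\bt$, there is a substitution $\br$ such that
$\br(\psi)\leftrightarrow\s(\psi)\vee\bt(\psi)$ is valid in all frames.
\end{claim}

\begin{proof}[Proof of Claim]
For $i=1,2$, let
\begin{equation}\label{bycases}
\br(p_i)=\big(\s(\psi)\wedge\s(p_i)\big)\vee
\big(\neg\s(\psi)\wedge\bt(p_i)\big).
\end{equation}
The formula $\s(\psi)$ is a Boolean combination of formulas beginning with
$\exists$, so in a given model it is true everywhere or false everywhere. In
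the first case, $\br(p_i)$ and $\s(p_i)$ hold at the same points, and so
$\br(\psi)$ is true everywhere, like $\s(\psi)$. In the second, $\br(p_i)$ and
$\bt(p_i)$ hold at the same points, and hence so do $\br(\psi)$ and
$\bt(\psi)$.
\end{proof}

Applying the claim $\ell-1$ times to \eqref{taut}, we obtain a substitution
instance of $\psi$ that is valid in all frames. It belongs to $\Ku$, and so to
$L$.
\end{proof}

Since $\psi$ is computable from $\bp$, $\mathfrak a$ and $\mathfrak b$,
Theorem~\ref{main} follows from Lemma~\ref{reduction} and Fact~\ref{minsky}.
Considering the rules $\psi/\bot$, we also obtain:

\begin{theorem}[Wolter and Zakharyaschev]
If $\Ku\subseteq L\subseteq\Kfu$, then the admissibility problem for $L$ is
undecidable.
\end{theorem}

\begin{remark}
Both problems are undecidable already for one variable. Let $\psi'$ result
from $\psi$ by replacing $p_1$ and $p_2$ with $p$. If $\psi'$ is unifiable,
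then so is $\psi$. Conversely, $p_i$ occurs in $\psi$ only in the context
$\lambda_i\wedge p_i$, and $\lambda_1\wedge\lambda_2$ is contradictory, as it
contains both $\neg\Diamond\delta_2$ and $\Diamond\delta_2$. So if $\s$
unifies $\psi$, then
$p\mapsto(\lambda_1\wedge\s(p_1))\vee(\lambda_2\wedge\s(p_2))$ unifies
$\psi'$.
\end{remark}

\section{Unification with nominals}\label{nominals}

The language $\mathcal H_2$ has an ordinary box $\Box_h$ in place of
$\forall$. It also has \emph{nominals}, which are atoms that are true at
exactly one point of each model and are not affected by substitutions. Frames
have the form $(W,R,S)$, with $S$ interpreting $\Box_h$. As in \cite{WZ}, we
write $\KH$ for the logic of all such frames, and $\KH\oplus45$ for the logic
of those in which $R$ is transitive and $S=W\times W$.

\begin{theorem}[Wolter and Zakharyaschev]\label{hybrid}
If $\KH\subseteq L\subseteq\KH\oplus45$, then the unification and
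admissibility problems for $L$ are undecidable.
\end{theorem}

We use the same substitute for $\exists$ as \cite{WZ}. There it is accompanied
by axioms that make it behave uniformly within six steps of a given point. We
can do without these axioms and the counting of distances, by adding a
conjunct to $\Diamond_i$. (A similar guard is part of the formula $\delta$ in
\cite{Pawlowski}.)

\begin{proof}
Fix a nominal $\nom$, and define $\psi$ as before, but with
\[
\exists\varphi=\Diamond_h(\nom\wedge\Diamond_h\varphi),\qquad
\Diamond_i\varphi=\Diamond(\Diamond_h\nom\wedge\lambda_i\wedge\varphi).
\]
In $\mathfrak F$ with $S=W\times W$, these operators have their old meaning,
whichever point $\nom$ names. So Lemma~\ref{meaning} and part $(\Leftarrow)$
of Lemma~\ref{reduction} are unchanged. In part $(\Rightarrow)$, the formula
\eqref{taut} is still a tautology, and only Claim~\ref{merge} has to be
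checked again.

Define $\br$ by \eqref{bycases}. Given a model, let $U$ be the set of points
satisfying $\Diamond_h\nom$. A formula $\exists\varphi$ is false outside $U$.
On $U$ it has a constant truth value, namely that of $\Diamond_h\varphi$ at
the point named by $\nom$. So every instance of $\psi$ is constant on $U$, and
it is true outside $U$, where $\varepsilon(\mathfrak a)$ fails. Moreover,
$p_i$ occurs in $\psi$ only in conjunction with $\Diamond_h\nom$, so only its
values on $U$ matter. If $\s(\psi)$ is true on $U$, then $\br(p_i)$ agrees
with $\s(p_i)$ on $U$, and hence $\br(\psi)$ agrees with $\s(\psi)$. Otherwise
$\s(\psi)$ is false on $U$, and in the same way $\br(\psi)$ agrees with
$\bt(\psi)$. In both cases $\br(\psi)\leftrightarrow\s(\psi)\vee\bt(\psi)$ is
true at all points.
\end{proof}

\section{Consequences for description logics}\label{dl}

The applications given in \cite{WZ} follow as they do there. Read $\psi$ as a
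concept, and ask whether some substitution makes it equivalent to $\top$. If
$\mathfrak b\notin C$, then $\psi$ is false in $\mathfrak F$ under
\emph{every} valuation, so substituting concepts of a richer language does not
help. The proof of Theorem~\ref{hybrid} therefore shows that concept
unification is undecidable for $\mathcal{ALCO}$ and for extensions such as
$\mathcal{SHIQO}$.

For $\mathcal{SHI}$ and $\mathcal{SHIQ}$, take $\psi$ from
Section~\ref{universal} and read $\Diamond$ as $\exists r$ and $\exists$ as
$\exists s$, where $s$ is a transitive role. Impose the role axioms
$r\sqsubseteq s$ and $s\sqsubseteq s^-$. They hold in $\mathfrak F$ when $s$
is the universal relation. In any model of these axioms, a point without
$s$-successors satisfies every instance of $\psi$. Any other point lies in a
set that is closed under $r$ and $s$ and on which $s$ is universal, so it
satisfies every formula of $\Ku$. Hence $\psi$ is unifiable relative to the
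axioms iff $\bp:\mathfrak a\to\mathfrak b$, and unification relative to role
axioms is undecidable for these logics.

\section{Conclusion}

Once numbers are written as iterated diamonds, a computation is a Boolean
derivation from substitution instances of the program. Constructing a unifier
then requires a single modal fact: formulas beginning with $\exists$ have the
same truth value throughout a model, so finitely many substitutions can be
merged into one. The method depends on variable free formulas that detect dead
ends. It therefore gives no information about reflexive logics, and in
particular about the admissibility problem for $\mathsf{S4}$ with the
universal modality raised in \cite{WZ}.

\end{document}
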